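\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A direct construction of stochastic interacting wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mora's system of stochastic interacting wave functions describes a continuously measured quantum system with a mixed initial state and unbounded coefficients. We give a short, self-contained proof of its existence and uniqueness theorem under the original hypotheses. By completing a square in It\^o's formula for the scalar product of two solutions, we show that the spectral truncations of the non-linear system converge in mean square. The proof uses no linear stochastic Schr\"odinger equation, no compactness and no change of measure, and it also gives strong solutions and pathwise uniqueness. The same It\^o formula shows that the resulting mixed state is independent of the decomposition of the initial state and solves the Belavkin equation.

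\medskip
\noindent\emph{Keywords:} continuous quantum measurement, non-linear stochastic Schr\"odinger equation, Belavkin equation, unbounded coefficients, pathwise uniqueness

\noindent\emph{AMS classification:} 60H15, 81P15, 81S22
\end{abstract}

\section{Introduction}

This paper concerns the equations that govern a quantum system under diffusive continuous observation. The state space is a separable complex Hilbert space $\h$, with scalar product linear in the second argument. In models involving a position variable or a field mode, $\h$ is infinite-dimensional and the coefficients of the equations are unbounded, so the Lipschitz theory of stochastic equations does not apply directly.

\subsection{Framework}

Let $L_1(t),L_2(t),\ldots$ be the operators coupling the system to the apparatus. Let $G(t)$ be given formally by $-\mathrm{i}H(t)-\frac12\sum_\ell L_\ell(t)^*L_\ell(t)$, where $H(t)$ is the Hamiltonian. The conditional state is expected to obey the Belavkin equation
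\begin{equation}\label{eq:Belavkin}
\begin{split}
\rho_t=\rho_0&+\int_0^t\Big(G(s)\rho_s+\rho_sG(s)^*+\sum_{\ell}L_\ell(s)\rho_sL_\ell(s)^*\Big)ds\\
&+\sum_{\ell}\int_0^t\Big(L_\ell(s)\rho_s+\rho_sL_\ell(s)^*-2\Re\big(\Tr(L_\ell(s)\rho_s)\big)\rho_s\Big)dW^\ell_s,
\end{split}
\end{equation}
where $W=(W^\ell)_{\ell\in\N}$ is a sequence of independent real Brownian motions (see, e.g., \cite{BG}). Mora \cite{Mora} represents this state as
\begin{equation}\label{eq:rho}
\rho_t=\sum_{n\in\N}|\psi^n_t\rangle\langle\psi^n_t| ,
\end{equation}
where the $\h$-valued processes $\psi^n$ solve the system of stochastic interacting wave functions
\begin{equation}\label{eq:SIWF}
\begin{split}
\psi^n_t=\psi^n_0&+\int_0^t\Big(G(s)\psi^n_s+\sum_\ell\big(p_\ell(s)L_\ell(s)\psi^n_s-\tfrac12p_\ell(s)^2\psi^n_s\big)\Big)ds\\
&+\sum_\ell\int_0^t\big(L_\ell(s)\psi^n_s-p_\ell(s)\psi^n_s\big)dW^\ell_s,
\qquad p_\ell(s)=\sum_{n}\Re\ip{\psi^n_s}{L_\ell(s)\psi^n_s}.
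\end{split}
\end{equation}
The main theorem of \cite{Mora} states that \eqref{eq:SIWF} has a regular solution, unique in joint law, under a non-explosion condition of the type introduced in \cite{CF}. That paper also shows that the law of $\rho$ is determined by the law of $\rho_0$, and that $\rho$ solves \eqref{eq:Belavkin}.

The proof in \cite{Mora} reads \eqref{eq:SIWF} as one non-linear stochastic Schr\"odinger equation on $\ell^2(\N;\h)$ and then invokes the theory of \cite{FM,MR}. There one first solves a linear equation, as a weak limit of regularized equations. One then proves that the squared norm of its solution is a martingale, uses this martingale to change the probability, and normalizes. Uniqueness in law needs a further argument.

Strong solutions of the non-linear equation were found in two examples in \cite{GG}. Kolokoltsov \cite{Kol} obtains strong well-posedness results for pure and mixed states, working with finitely many time-independent $L_\ell$ and a reference operator with discrete spectrum. The work closest to ours is that of H\'erouard \cite{Her}, who proves pathwise uniqueness for the autonomous equation by a relaxed monotonicity inequality. He admits less regular data than we do, but he requires a bound on $\sum_\ell\|L_\ell^*u\|^2$ that the hypotheses of \cite{Mora} do not imply (see Section \ref{sec:example}). His existence proof passes through the linear equation, weak compactness, normalization and the Yamada--Watanabe theorem.

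\subsection{Contributions of the paper}

We obtain existence and uniqueness for \eqref{eq:SIWF} from a single estimate on the non-linear equation. Cut off the coefficients at a spectral level $m$ of the reference operator $C$. The truncated equation has Lipschitz coefficients and preserves the unit sphere. If $x$ solves it, and $y$ solves either a higher truncation or \eqref{eq:SIWF} itself, then
\[
\text{drift of }\|x-y\|^2\ \le\ K\big(\|x\|_C^2+\|y\|_C^2\big)\Big(\|x-y\|^2+\frac1m\Big),
\]
where $\|\cdot\|_C$ is the graph norm of $C$. It follows that the truncated solutions form a Cauchy sequence and that every regular solution is their limit. This yields existence, pathwise uniqueness and uniqueness in joint law together, on the whole half-line. The only results of stochastic analysis that we quote are It\^o's formula and the theory of Lipschitz equations. Independence of the decomposition of $\rho_0$ then follows from a polar decomposition, with no need for the random propagator used in \cite{Mora}.

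Several ingredients are borrowed. The passage to $\ell^2(\N;\h)$ is due to \cite{Mora}. It is a form of purification, which is applied to finite-dimensional Belavkin equations in \cite{Guo}. Our truncation is the regularization of \cite{FM}, inspired by \cite{FW}, with spectral projections in place of resolvents. The norm-preserving form of the equation appears in \cite{Kol}, where Galerkin approximations of the linear equation are also shown to converge strongly under additional assumptions. A monotonicity inequality for two solutions of the same equation is the basis of \cite{Her}. The logarithmic functional in Lemma \ref{lem:compare} is familiar from \cite{CDL}, and the relation between two decompositions of a state is classical \cite{HJW}. What we add is an inequality that involves no adjoint $L_\ell^*$ and compares \emph{different} truncations, so that it constructs the solution as well.

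The theorems are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. We denote the trace-class and Hilbert--Schmidt operators on $\h$ by $\LL_1(\h)$ and $\LL_2(\h)$. The time set $\I$ is $[0,\infty[$ or a compact interval starting at $0$. Filtrations satisfy the usual conditions, which can always be arranged by augmentation.

\section{Main results}\label{sec:results}

\subsection{Existence and uniqueness for the system (\ref{eq:SIWF})}

Our assumptions are Hypotheses 1 and 2 of \cite{Mora}, and our notion of solution is Definition 2.1 there.

\begin{hypothesis}\label{hyp}
There are a non-negative self-adjoint operator $C$ in $\h$ and non-negative non-decreasing functions $\kappa,\alpha$ such that, with $\|u\|_C^2=\|u\|^2+\|Cu\|^2$, the following hold for all $t\ge0$.
\begin{itemize}
\item[(H1)] The linear operators $G(t)$ and $L_\ell(t)$ are defined on $\D(C)$. The maps $(t,u)\mapsto G(t)\pi(u)$ and $(t,u)\mapsto L_\ell(t)\pi(u)$ are Borel on $[0,\infty[\times\h$, where $\pi(u)=u$ on $\D(C)$ and $\pi(u)=0$ elsewhere.
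\item[(H2)] $\|G(t)u\|^2\le\kappa(t)\|u\|_C^2$ for $u\in\D(C)$.
\item[(H3)] $2\Re\ip{u}{G(t)u}+\sum_\ell\|L_\ell(t)u\|^2=0$ for $u\in\D(C)$.
\item[(H4)] $2\Re\ip{C^2u}{G(t)u}+\sum_\ell\|CL_\ell(t)u\|^2\le\alpha(t)\|u\|_C^2$ for $u$ in a fixed core of $C^2$.
\end{itemize}
\end{hypothesis}

\begin{definition}\label{def:sol}
A \emph{$C$-solution} of \eqref{eq:SIWF} on $\I$ consists of a filtered probability space, independent real Brownian motions $W^\ell$ for its filtration, and continuous adapted $\h$-valued processes $\psi^n$ such that:
\begin{itemize}
\item almost surely, $\sum_n\|\psi^n_t\|^2=1$ for all $t\in\I$;
\item for each $t\in\I$, $\psi^n_t\in\D(C)$ a.s.\ for all $n$, and $\sup_{s\le t}\sum_n\E\|C\psi^n_s\|^2<\infty$;
\item almost surely, \eqref{eq:SIWF} holds for all $n$ and $t\in\I$, with $G(s)$ and $L_\ell(s)$ read as $G(s)\circ\pi$ and $L_\ell(s)\circ\pi$.
\end{itemize}
Its \emph{initial law} is the distribution of $(\psi^n_0)_n$ on $\h^\N$.
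\end{definition}

\begin{theorem}\label{th:main}
Assume Hypothesis \ref{hyp}. Let $\theta$ be a probability measure on $\h^\N$, carried by the sequences $(u_n)$ in $\D(C)$ with $\sum_n\|u_n\|^2=1$, such that $\int\sum_n\|Cu_n\|^2\,d\theta<\infty$.
\begin{itemize}
\item[(a)] The system \eqref{eq:SIWF} has a $C$-solution on $\I$ with initial law $\theta$. For all such solutions, the process $((\psi^n)_n,W)$ has the same finite-dimensional distributions.
\item[(b)] Given any filtered probability space carrying $W$ and an $\F_0$-measurable $\xi$ with law $\theta$, there is a $C$-solution driven by $W$ with $(\psi^n_0)_n=\xi$. It is unique up to indistinguishability.
\end{itemize}
\end{theorem}

\begin{proof}
See Section \ref{sec:proof-main}.
\end{proof}

Part (a) is Theorem 2.1 of \cite{Mora}. Part (b) comes from the same argument.

\subsection{Independence of the decomposition of the initial state}

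Let $P_m=\mathbf 1_{[0,m]}(C)$ and $C_m=CP_m$ for $m\in\N$. For a density operator $\varrho$ put $\Tr(C\varrho C)=\sup_m\Tr(C_m\varrho C_m)$. If $\varrho=\sum_n|u_n\rangle\langle u_n|$, monotone convergence gives
\begin{equation}\label{eq:energy}
\Tr(C\varrho C)=\sum_n\|Cu_n\|^2,
\end{equation}
where $\|Cu\|=\infty$ for $u\notin\D(C)$. So $\varrho$ is \emph{$C$-regular} in the sense of \cite{Mora} exactly when this quantity is finite.

\begin{theorem}\label{th:state}
Assume Hypothesis \ref{hyp}. Let $\mu$ be a Borel probability measure on $\LL_1(\h)$, carried by the density operators, with $\int\Tr(C\varrho C)\,\mu(d\varrho)<\infty$. Define $\rho$ by \eqref{eq:rho}.
\begin{itemize}
\item[(a)] There is a $C$-solution for which $\rho_0$ has law $\mu$. Its initial values have the form $\psi^n_0=\sqrt{\lambda_n}\,\phi_n$, with $\F_0$-measurable unit vectors $\phi_n$ and weights $\lambda_n\ge0$ of sum one.
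\item[(b)] For all $C$-solutions such that $\rho_0$ has law $\mu$, the process $(\rho,W)$ has the same finite-dimensional distributions.
\end{itemize}
\end{theorem}

\begin{proof}
See Section \ref{sec:proof-state}.
\end{proof}

\subsection{The stochastic quantum master equation}

\begin{theorem}\label{th:Belavkin}
Assume Hypothesis \ref{hyp}, and let all $G(t)$ and $L_\ell(t)$ be closable. For any $C$-solution and each $t$, the operator \eqref{eq:rho} is a.s.\ a $C$-regular density operator. Almost surely, \eqref{eq:Belavkin} holds for all $t\in\I$, each product of operators standing for its unique bounded extension. The $ds$-integral is a Bochner integral in $\LL_1(\h)$ and in $\LL_2(\h)$. The sum of the stochastic integrals is a continuous square integrable $\LL_2(\h)$-valued martingale on bounded intervals.
\end{theorem}

\begin{proof}
See Section \ref{sec:proof-Belavkin}.
\end{proof}

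\begin{remark}
Theorems \ref{th:state} and \ref{th:Belavkin} contain Theorems 2.4--2.6 of \cite{Mora}, in which $\mu$ is tacitly carried by operators of unit trace. Theorems 2.2 and 2.3 of \cite{Mora} concern the linear equation and the physical derivation of the model. We neither use nor reprove them.
\end{remark}

\subsection{Example}\label{sec:example}

The following example shows why adjoints have to be avoided. Let $(e_n)_{n\in\N}$ be an orthonormal basis of $\h$, and take $Ce_n=ne_n$, $G=-\mathrm iC-\frac12I$ and $L_\ell=|e_1\rangle\langle e_\ell|$. Then $\sum_\ell\|L_\ell u\|^2=\sum_\ell\|CL_\ell u\|^2=\|u\|^2$, so Hypothesis \ref{hyp} holds with $\alpha=1$. However, $\sum_\ell\|L_\ell^*u\|^2=\infty$ unless $u\perp e_1$. Thus the bound on adjoints assumed in \cite{Her} holds on no dense subspace.

\section{Proofs}\label{sec:proofs}

\begin{notation}
We fix an arbitrary $T\in\I$ and consider times $t\le T$, usually omitting the time argument. The letter $K$ denotes constants depending only on $\kappa(T)$. For real square-summable sequences we write $|p|$ for the norm and $p\cdot q$ for the scalar product. Likewise $p\cdot l=\sum_\ell p_\ell l_\ell$ when $l$ is a square-summable sequence of vectors.
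\end{notation}

Besides It\^o's formula in Hilbert spaces \cite[Chapter 4]{DZ}, we use the following standard result. Let $\HH$ be a separable Hilbert space. Let $b(t,x)\in\HH$ and $\sigma(t,x)\in\ell^2(\N;\HH)$ be Borel, zero at $x=0$, and Lipschitz in $x$ uniformly on bounded time intervals. Then, for each square integrable $\F_0$-measurable $x_0$, the equation $dx=b(t,x)dt+\sum_\ell\sigma_\ell(t,x)dW^\ell$ has a unique continuous adapted solution, given by Picard iteration \cite[Chapter 7]{DZ}. The law of $(x,W)$ depends only on the law of $x_0$, since this is so for each iterate (see, e.g., \cite[Section 8]{Ond}).

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof-main}

\subsubsection{Square-summable sequences}

Let $\HH=\ell^2(\N;\h)$. Its Borel $\sigma$-algebra is generated by the components $x\mapsto x(n)$, so $\theta$ is a law on $\HH$. Operators in $\h$ act on $\HH$ componentwise. The function
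\[
\|x\|_C^2=\sum_n\|x(n)\|_C^2=\sup_k\big(\|x\|^2+\|C_kx\|^2\big)\in[0,\infty]
\]
is lower semicontinuous on $\HH$. Let $\V$ be the subspace on which it is finite, and write $Lx=(L_\ell x)_\ell$. We set $P_\infty=I$ and
\[
G^m=P_mGP_m,\qquad L^m=LP_m\qquad(m\in\N\cup\{\infty\}).
\]

\begin{lemma}\label{lem:op}
For $x,y\in\V$, $m\in\N$ and $m\le k\le\infty$,
\begin{gather}
\|Gx\|\le K\|x\|_C,\qquad\|Lx\|^2\le K\|x\|\,\|x\|_C,\label{eq:bounds}\\
\ip{Gx}{y}+\ip{x}{Gy}+\ip{Lx}{Ly}=0,\label{eq:cons}\\
\big|\ip{G^mx}{y}+\ip{x}{G^ky}+\ip{L^mx}{L^ky}\big|\le\frac Km\|x\|_C\|y\|_C.\label{eq:defect}
\end{gather}
For $x\in\HH$ and $m\le k<\infty$,
\begin{equation}\label{eq:Lyap}
2\Re\ip{C_kx}{C_kG^mx}+\|C_kL^mx\|^2\le\alpha(t)\big(\|x\|^2+\|C_kx\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Summing (H2) and (H3) over the components gives the first bound in \eqref{eq:bounds} and the identity $\|Lx\|^2=-2\Re\ip{x}{Gx}$. This identity gives the second bound and, by polarization, \eqref{eq:cons}.

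By \eqref{eq:cons} for the pair $P_mx$, $P_ky$, the expression inside the modulus in \eqref{eq:defect} equals
\[
\ip{GP_mx}{(P_m-P_k)y}+\ip{(P_k-P_m)x}{GP_ky}.
\]
Since $\|(P_k-P_m)z\|\le\|z\|_C/m$ for $z\in\V$, we get \eqref{eq:defect}.

On the core in (H4) we have $2\Re\ip{C^2u}{Gu}+\sum_\ell\|C_kL_\ell u\|^2\le\alpha(t)\|u\|_C^2$. By \eqref{eq:bounds}, both sides are continuous in the graph norm of $C^2$, so the inequality holds on $\D(C^2)$. Take $u=P_mx(n)$ and sum over $n$. As $P_mC_k^2=C^2P_m$ and $\|CP_mx\|\le\|C_kx\|$, this gives \eqref{eq:Lyap}.
\end{proof}

\subsubsection{A product formula}

All processes below have differentials of the form
\begin{equation}\label{eq:form}
dx=\big(g+p\cdot l-\tfrac12|p|^2x\big)dt+\sum_\ell(l_\ell-p_\ell x)\,dW^\ell .
\end{equation}
Here $g,l,p$ are predictable, with values in $\HH$, $\ell^2(\N;\HH)$ and $\ell^2(\N;\mathbb R)$, and $\int_0^T(\|g\|+\|l\|^2+|p|^2)dt<\infty$ a.s. Let $y$ be a second such process, with data $g',l',q$. Let $\beta$ be a bounded real-bilinear map from $\HH\times\HH$ to a separable Hilbert space. Expanding It\^o's product rule gives
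\begin{equation}\label{eq:Ito}
\begin{split}
d\beta(x,y)={}&\Big[\beta(g,y)+\beta(x,g')+\sum_\ell\beta(l_\ell,l'_\ell)\Big]dt\\
&+\Big[\sum_\ell(p_\ell-q_\ell)\big(\beta(l_\ell,y)-\beta(x,l'_\ell)\big)-\tfrac12|p-q|^2\beta(x,y)\Big]dt\\
&+\sum_\ell\Big[\beta(l_\ell,y)+\beta(x,l'_\ell)-(p_\ell+q_\ell)\beta(x,y)\Big]dW^\ell .
\end{split}
\end{equation}
The second line vanishes when $p=q$, and in particular when we compute $d\beta(x,x)$.

\subsubsection{The truncated equations}

For $m\in\N\cup\{\infty\}$, let $(\mathrm E_m)$ be the equation \eqref{eq:form} with
\[
g=G^mx,\qquad l=L^mx,\qquad p_\ell=\Re\ip{x}{L^m_\ell x}/\|x\|^2\quad(p=0\text{ if }x=0).
\]
Call a predictable process $x$ \emph{regular} if $\|x_t\|=1$ a.s.\ for each $t$, and $\sup_{t\le T}\E\|x_t\|_C^2<\infty$ for each $T\in\I$. For such a process, (H1) and \eqref{eq:bounds} show that $g$, $l$ and $p$ are predictable and square integrable on $[0,T]\times\Omega$; note that $|p|\le\|l\|$. (We set them to zero on the null set where $x\notin\V$.) Hence the integrals in $(\mathrm E_m)$ define a continuous $\HH$-valued process. For $m=\infty$ its components are the integrals in \eqref{eq:SIWF}. Therefore, through $\psi^n=x(n)$, the $C$-solutions of \eqref{eq:SIWF} are exactly the continuous regular solutions of $(\mathrm E_\infty)$.

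From now on $W$ and $\xi$ are as in Theorem \ref{th:main}(b).

\begin{lemma}\label{lem:trunc}
For $m\in\N$, the equation $(\mathrm E_m)$ has a unique solution $x^m$ starting at $\xi$, and the law of $(x^m,W)$ depends only on $\theta$. Moreover $\|x^m_t\|=1$ and
\begin{equation}\label{eq:apriori}
\E\|x^m_t\|_C^2\le e^{t\alpha(t)}\,\E\|\xi\|_C^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, $G^m$ and $L^m$ extend to bounded operators on $\HH$, uniformly in $t\le T$. So the coefficients of $(\mathrm E_m)$ are bounded and Lipschitz on the unit sphere. Being positively homogeneous of degree one, they are globally Lipschitz. This gives the first sentence.

Apply \eqref{eq:Ito} with $x=y=x^m$ and $\beta=\Re\ip{\cdot}{\cdot}$. The drift vanishes by \eqref{eq:cons} for $P_mx^m$, and the noise vanishes by the definition of $p$. Thus $\|x^m_t\|=1$.

Next take $\beta=\Re\ip{C_k\,\cdot}{C_k\,\cdot}$ with $m\le k<\infty$. The integrands are bounded, so \eqref{eq:Lyap} and Gronwall's lemma give $1+\E\|C_kx^m_t\|^2\le e^{t\alpha(t)}\E\|\xi\|_C^2$. Now let $k\to\infty$.
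\end{proof}

\subsubsection{Comparison of two solutions}

\begin{lemma}\label{lem:compare}
Let $m\in\N$ and $m\le k\le\infty$. If $x$ and $y$ are continuous regular solutions of $(\mathrm E_m)$ and $(\mathrm E_k)$, driven by the same $W$ and with $x_0=y_0$, then
\[
\sup_{t\le T}\E\|x_t-y_t\|^2\le\frac{K}{\log(1+4m)}\int_0^T\E\big(\|x_s\|_C^2+\|y_s\|_C^2\big)ds .
\]
\end{lemma}

\begin{proof}
Put $l=L^mx$ and $l'=L^ky$, so that $p_\ell=\Re\ip{x}{l_\ell}$ and $q_\ell=\Re\ip{y}{l'_\ell}$. Define
\[
\delta=\|x-y\|^2=2-2\Re\ip xy,\qquad N=\|x\|_C^2+\|y\|_C^2,\qquad r_\ell=\Re\ip{x-y}{l_\ell+l'_\ell}.
\]
Expanding $r_\ell$ gives
\[
\Re\ip{l_\ell}{y}-\Re\ip{x}{l'_\ell}=p_\ell-q_\ell-r_\ell ,
\]
and the Cauchy--Schwarz inequality with \eqref{eq:bounds} gives $|r|^2\le\|l+l'\|^2\delta\le KN\delta$.

Apply \eqref{eq:Ito} with $\beta=-2\Re\ip{\cdot}{\cdot}$. By \eqref{eq:defect}, the first bracket is at most $KN/m$. Since $\Re\ip xy\le1$, the second bracket is
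\[
-2(p-q)\cdot(p-q-r)+|p-q|^2\,\Re\ip xy\ \le\ 2(p-q)\cdot r-|p-q|^2\ \le\ |r|^2 .
\]
So the drift of $\delta$ is at most $KN(\delta+1/m)$. Its noise coefficient has $\ell^2$-norm at most $4(\|l\|+\|l'\|)$, which is square integrable on $[0,T]\times\Omega$.

The function $f(\delta)=\log(1+m\delta)$ is concave, and $0<f'(\delta)=(\delta+1/m)^{-1}\le m$. By It\^o's formula, $f(\delta)$ has drift at most $KN$ and its noise term is a martingale. As $\delta_0=0$,
\[
\E\log(1+m\delta_t)\le K\int_0^t\E N_s\,ds .
\]
Finally $0\le\delta\le4$, so concavity gives $\log(1+m\delta)\ge\frac{\delta}{4}\log(1+4m)$.
\end{proof}

\subsubsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Uniqueness.} Let $y$ be a continuous regular solution of $(\mathrm E_\infty)$ starting at $\xi$. By \eqref{eq:apriori} and Lemma \ref{lem:compare} with $k=\infty$, we have $x^m_t\to y_t$ in mean square for every $t$. This determines $y$ up to indistinguishability. It also shows that the finite-dimensional distributions of $(y,W)$ are the limits of those of $(x^m,W)$, which depend only on $\theta$.

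\emph{Existence.} Choose increasing integers $m_j\ge2$ with $\sum_j(\log m_j)^{-1/2}<\infty$. By Lemmas \ref{lem:trunc} and \ref{lem:compare}, $\sum_j\E\|x^{m_{j+1}}_t-x^{m_j}_t\|<\infty$ for every $t\in\I$. Let $x_t(\omega)=\lim_jx^{m_j}_t(\omega)$ where the limit exists, and $x_t(\omega)=0$ elsewhere. Then $x$ is predictable, and for each $t$ we have a.s.\ $x^{m_j}_t\to x_t$ and $\|x_t\|=1$. By lower semicontinuity and Fatou's lemma, $x$ satisfies \eqref{eq:apriori}. Hence $x$ is regular.

Let $m\to\infty$ along $(m_j)$, and let $L^1$ and $L^2$ refer to $[0,T]\times\Omega$. Put $z^m=P_mx^m-x$. Then $z^m\to0$ in $L^2$ by bounded convergence, while $\|z^m\|_C$ stays bounded in $L^2$. By \eqref{eq:bounds} and the Cauchy--Schwarz inequality,
\[
L^mx^m-Lx=Lz^m\longrightarrow0\quad\text{in }L^2 .
\]
Put $p^m_\ell=\Re\ip{x^m}{L^m_\ell x^m}$ and $p_\ell=\Re\ip{x}{L_\ell x}$. We have
\[
|p^m-p|\le\|Lz^m\|+\|x^m-x\|\,\|Lx\|,
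\]
so $p^m\to p$ in $L^2$ by dominated convergence. As the $x^m$ are unit vectors converging a.e., it follows that
\begin{align*}
(L^m_\ell x^m-p^m_\ell x^m)_\ell&\longrightarrow(L_\ell x-p_\ell x)_\ell&&\text{in }L^2,\\
p^m\cdot L^mx^m-\tfrac12|p^m|^2x^m&\longrightarrow p\cdot Lx-\tfrac12|p|^2x&&\text{in }L^1 .
\end{align*}
For the remaining term, fix $k\in\N$ and $v\in P_k\HH$. When $m\ge k$, \eqref{eq:cons} gives
\[
\ip{v}{G^mx^m-Gx}=\ip{v}{Gz^m}=-\ip{Gv}{z^m}-\ip{Lv}{Lz^m}\longrightarrow0\quad\text{in }L^2 .
\]
We may therefore take the scalar product of the integral form of $(\mathrm E_m)$ with $v$ and pass to the limit. A countable set of such $v$ is dense in $\HH$. Hence, for each $t$, $x$ satisfies the integral form of $(\mathrm E_\infty)$ at time $t$ a.s., with initial value $\xi$.

The right-hand side of that equation is thus a continuous adapted modification of $x$. Replacing $x$ by it does not change the integrals, and gives a continuous regular solution. This proves (b). For the existence in (a), apply (b) on the product of $(\h^\N,\theta)$ with a Wiener space.
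\end{proof}

\subsection{Proof of Theorem \ref{th:state}}\label{sec:proof-state}

Identify $x\in\HH$ with the Hilbert--Schmidt operator from $\ell^2(\N)$ to $\h$ that sends the $n$th basis vector to $x(n)$. Then
\begin{equation}\label{eq:HS}
xy^*=\sum_n|x(n)\rangle\langle y(n)|,\qquad\|xy^*\|_{\LL_1(\h)}\le\|x\|\,\|y\|,\qquad\Tr(xy^*)=\ip yx ,
\end{equation}
and \eqref{eq:rho} reads $\rho_t=x_tx_t^*$. The space $\V$ consists of the Hilbert--Schmidt operators with values in the Hilbert space $(\D(C),\|\cdot\|_C)$, and $G$, $L_\ell$ act on it by composition on the left. So right multiplication by a contraction of $\ell^2(\N)$ commutes with $G$ and $L_\ell$ on $\V$, and increases neither $\|\cdot\|$ nor $\|\cdot\|_C$.

\begin{proof}[Proof of Theorem \ref{th:state}]
Fix an isometry $J:\h\to\ell^2(\N)$. For a density operator $\varrho$ put $S(\varrho)=\varrho^{1/2}J^*\in\HH$. The map $S$ has continuous components, so it is Borel. Moreover $S(\varrho)S(\varrho)^*=\varrho$, and $\|S(\varrho)\|_C^2=1+\Tr(C\varrho C)$ by \eqref{eq:energy}.

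(a) Apply Theorem \ref{th:main} with $\theta=\mu\circ S^{-1}$. Take $\lambda_n=\|\psi^n_0\|^2$ and $\phi_n=\psi^n_0/\|\psi^n_0\|$, with $\phi_n$ a fixed unit vector of $\D(C)$ when $\psi^n_0=0$.

(b) Let $x$ be any $C$-solution such that $\rho_0=x_0x_0^*$ has law $\mu$. Let $x_0^*=V\rho_0^{1/2}$ be the polar decomposition of $x_0^*$, and put $U=VJ^*$. This is a contraction of $\ell^2(\N)$, and
\[
x_0U=\rho_0^{1/2}V^*VJ^*=S(\rho_0),\qquad x_0UU^*=\rho_0^{1/2}V^*=x_0 .
\]
Since $V$ is the strong limit of $x_0^*(\rho_0^{1/2}+\varepsilon)^{-1}$ as $\varepsilon\downarrow0$, the matrix entries of $U$ are $\F_0$-measurable. Hence right multiplication by $U$ or $U^*$ passes under the integrals in $(\mathrm E_\infty)$, as one sees on step integrands. Thus
\[
y=xU\qquad\text{and}\qquad z=x(I-UU^*)
\]
satisfy \eqref{eq:form} with data $(Gy,Ly,p)$ and $(Gz,Lz,p)$, where $p_\ell=\Re\ip{x}{L_\ell x}$.

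By \eqref{eq:Ito} and \eqref{eq:cons}, $\|z\|^2$ is a bounded non-negative local martingale. It starts at $0$, so $z=0$, that is, $xUU^*=x$. Consequently
\[
yy^*=xx^*=\rho,\qquad\|y\|=1,\qquad\ip{y}{L_\ell y}=\ip{xUU^*}{L_\ell x}=\ip{x}{L_\ell x}.
\]
So $y$ is a $C$-solution, and its initial law is $\mu\circ S^{-1}$. By Theorem \ref{th:main}, $\mu$ determines the finite-dimensional distributions of $(y,W)$, and hence those of $(\rho,W)=(yy^*,W)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:Belavkin}}\label{sec:proof-Belavkin}

\begin{proof}
For each $t$, the operator $\rho_t=x_tx_t^*$ is a.s.\ a $C$-regular density operator, by \eqref{eq:energy} and \eqref{eq:HS}. Formula \eqref{eq:Ito} with $y=x$ and $\beta(u,v)=uv^*\in\LL_2(\h)$ gives
\begin{equation}\label{eq:drho}
\begin{split}
d\rho={}&\Big[(Gx)x^*+x(Gx)^*+\sum_\ell(L_\ell x)(L_\ell x)^*\Big]dt\\
&+\sum_\ell\Big[(L_\ell x)x^*+x(L_\ell x)^*-2p_\ell\,\rho\Big]dW^\ell .
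\end{split}
\end{equation}
By \eqref{eq:HS}, $\beta$ is continuous into $\LL_1(\h)$. So the drift is a predictable $\LL_1(\h)$-valued process, with trace norm at most $2\|Gx\|+\|Lx\|^2\le K\|x\|_C$. The squared Hilbert--Schmidt norms of the noise coefficients have sum at most $16\|Lx\|^2\le K\|x\|_C$. Since $x$ is regular, the assertions about the integrals follow.

It remains to identify the terms, at a point $(t,\omega)$ where $x\in\V$. Let $A$ be $G$ or some $L_\ell$. Then $A\rho=(Ax)x^*$, and in particular $\Re\Tr(L_\ell\rho)=p_\ell$ by \eqref{eq:HS}. For $u\in\D(A^*)$ we have $(Ax)^*u=x^*A^*u$, whence
\[
\rho A^*u=x(Ax)^*u,\qquad A\rho A^*u=(Ax)(Ax)^*u .
\]
As $A$ is densely defined and closable, $\D(A^*)$ is dense. So $x(Ax)^*$ and $(Ax)(Ax)^*$ are the unique bounded extensions of $\rho A^*$ and $A\rho A^*$, and \eqref{eq:drho} is \eqref{eq:Belavkin}.
\end{proof}

\section{Conclusions}

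Under the hypotheses of \cite{Mora}, the interacting wave functions are the mean-square limit of their spectral truncations, on any probability space that carries the noise and the initial datum. One comparison estimate on the unit sphere gives existence, pathwise uniqueness and uniqueness in joint law. The product formula behind it also shows that the mixed state is well defined and solves the Belavkin equation. We have not addressed uniqueness for \eqref{eq:Belavkin} among solutions that are not known to come from \eqref{eq:SIWF}.

\end{document}
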